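\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nt}{\mathrm{Nt}}
\newcommand{\pNt}{\pi\mathrm{Nt}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nn}{\mathfrak n}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathrm{CC}_{\aleph_\omega}}

\title[Noetherian $\pi$-type of box products]{Chang's Conjecture and the Noetherian $\pi$-type of countably supported box products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spadaro proved that, under Chang's Conjecture for $\aleph_\omega$, the countably supported box product of $\aleph_\omega$ copies of a regular space with a dense set of $P_{\omega_1}$-points has Noetherian type at least $\aleph_2$. He left open whether the Noetherian $\pi$-type can exceed $\aleph_1$ when the factor is the two-point space. We prove in ZFC that, for this factor, the Noetherian $\pi$-type equals the Noetherian type if $2^{\aleph_0}<\aleph_\omega$, and equals $\aleph_1$ otherwise. In particular it is $\aleph_2$ under CH and Chang's Conjecture for $\aleph_\omega$. We also extend Spadaro's theorem to a larger class of factors, which contains every nontrivial first countable $T_1$ space when $2^{\aleph_0}<\aleph_\omega$. The main tool is an amalgamation theorem for countable partial functions on a singular cardinal.
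\end{abstract}

\maketitle

\section{Introduction}

The \emph{Noetherian type} $\Nt(X)$ of a space $X$ is the least infinite cardinal $\kappa$ such that $X$ has a base $\mathcal B$ for which every nonempty open set is contained in fewer than $\kappa$ members of $\mathcal B$. Replacing ``base'' by ``$\pi$-base'' defines the \emph{Noetherian $\pi$-type} $\pNt(X)$. Thus $\pNt(X)\le\Nt(X)$.

A \emph{box} in $\prod_{\alpha<\lambda}Y_\alpha$ is a nonempty product $W=\prod_{\alpha<\lambda}W(\alpha)$ of open sets whose support $\supp W=\{\alpha:W(\alpha)\ne Y_\alpha\}$ is countable. The \emph{countably supported box product} is the product with the topology generated by the boxes. When every factor is $Y$ we denote it by $\BB(Y,\lambda)$. Put
\[
\cc=2^{\aleph_0},\qquad \nn_\lambda=\Nt(\BB(2,\lambda)).
\]

Chang's Conjecture for $\aleph_\omega$, written $\CC$, is the relation $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$. It says that every structure on $\aleph_{\omega+1}$ in a countable language has an elementary substructure of size $\aleph_1$ whose intersection with $\aleph_\omega$ is countable. It is consistent with GCH relative to large cardinals \cite{LMS}.

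\subsection*{Previous results}
Milovich showed that $\nn_{\aleph_\omega}=\aleph_1$ if $\square_{\aleph_\omega}$ holds and $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$. Soukup showed that $\nn_{\aleph_\omega}\ge\aleph_2$ if $\square_{\aleph_\omega}$ is replaced by $\CC$. For both results see \cite{So}. Kojman, Milovich and Spadaro \cite{KMS} proved in ZFC that $\nn_{\aleph_\omega}\le\aleph_4$. Spadaro's main theorem \cite[Theorem 3.4]{Sp} extends Soukup's:

\begin{quote}
\emph{Assume $\CC$. If $Y$ is a regular space with at least two points and a dense set of $P_{\omega_1}$-points, then $\Nt(\BB(Y,\aleph_\omega))\ge\aleph_2$.}
\end{quote}

\noindent Here $y$ is a \emph{$P_{\omega_1}$-point} if every intersection of at most $\aleph_1$ neighbourhoods of $y$ has nonempty interior.

Less was known about the $\pi$-type. Adding $\aleph_{\omega+1}$ Cohen reals to a model of $\CC$ preserves $\CC$ and makes $\pNt(\BB(2,\aleph_\omega))=\aleph_1$ (\cite{KMS}; see \cite[Corollary 3.8]{Sp}). Spadaro proved that $\CC$ gives $\pi$-type at least $\aleph_2$ to the closed nowhere dense subspace of finitely supported points \cite[Theorem 3.7]{Sp}. In the paragraph before that theorem he leaves open whether $\pNt(\BB(2,\aleph_\omega))$ itself can exceed $\aleph_1$. Later, Brian, Dow and Shelah \cite{BDS} showed that the analogous question for the measure algebra of weight $\aleph_\omega$ is independent of ZFC+GCH, relative to large cardinals. I know of no earlier solution for the box product.

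\subsection*{New results}
Call a family of open sets \emph{$\kappa$-thick} if every nonempty subfamily of size at most $\kappa$ has an intersection with nonempty interior. For an infinite cardinal $\kappa$ and a possibly finite cardinal $\mu\ge1$, consider a local and a global property of a space $Y$.

\begin{description}
\item[$L(\kappa,\mu)$] There is a point $y$ which has an open neighbourhood different from $Y$, and whose open neighbourhoods form a union of at most $\mu$ families, each $\kappa$-thick.
\item[$G(\kappa,\mu)$] $Y$ is not indiscrete, and its nonempty open sets form a union of at most $\mu$ families, each $\kappa$-thick.
\end{description}

For example, let $Y$ be $T_1$ with at least two points. A single $P_{\omega_1}$-point gives $L(\aleph_1,1)$, and a dense set of at most $\mu$ such points gives $G(\aleph_1,\mu)$. For every $\kappa$, a local $\pi$-base of size at most $\mu$ at one point gives $L(\kappa,\mu)$, and a $\pi$-base of size at most $\mu$ gives $G(\kappa,\mu)$.

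\begin{theorem}\label{A}
Assume $\CC$. Let $X$ be the countably supported box product of spaces $Y_\alpha$, $\alpha<\aleph_\omega$, and let $\mu\ge1$ satisfy $\mu^{\aleph_0}<\aleph_\omega$.
\begin{enumerate}
\item[(a)] If every $Y_\alpha$ has $L(\aleph_1,\mu)$, then $\Nt(X)\ge\aleph_2$.
\item[(b)] If every $Y_\alpha$ has $G(\aleph_1,\mu)$, then $\pNt(X)\ge\aleph_2$.
\end{enumerate}
\end{theorem}

The case $\mu=1$ of (a) involves no assumption on cardinal arithmetic and already contains Spadaro's theorem. The main advance is the case $\mu\ge2$, and especially (b). The hypothesis $\mu^{\aleph_0}<\aleph_\omega$ cannot be weakened to $\mu<\aleph_\omega$ in either part; see Corollary~\ref{D} and Proposition~\ref{sharp}.

Theorem~\ref{A} is a consequence of a theorem of ZFC.

\begin{theorem}\label{B}
Let $\lambda<\aleph_{\omega_1}$ be a singular cardinal, and let $X$ be the countably supported box product of spaces $Y_\alpha$, $\alpha<\lambda$. Suppose that $\aleph_0\le\kappa<\nn_\lambda$, $\mu\ge1$ and $\mu^{\aleph_0}<\lambda$.
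\begin{enumerate}
\item[(a)] If every $Y_\alpha$ has $L(\kappa,\mu)$, then $\Nt(X)>\kappa$.
\item[(b)] If every $Y_\alpha$ has $G(\kappa,\mu)$, then $\pNt(X)>\kappa$.
\end{enumerate}
\end{theorem}

Matching upper bounds give exact values. Note that $\mu^{\aleph_0}\ne\lambda$, by K\"onig's theorem.

\begin{theorem}\label{C}
Let $\lambda<\aleph_{\omega_1}$ be singular, let $\mu\ge2$, and let $X=\BB(Y,\lambda)$, where $Y$ is not indiscrete.
\begin{enumerate}
\item[(i)] If $\mu^{\aleph_0}<\lambda$ and $Y$ has a $\pi$-base of size at most $\mu$, then $\pNt(X)=\nn_\lambda$.
\item[(ii)] If $\mu^{\aleph_0}<\lambda$ and $Y$ is Tychonoff with a base of size at most $\mu$, then $\Nt(X)=\pNt(X)=\nn_\lambda$.
\item[(iii)] If $\mu^{\aleph_0}>\lambda$ and the isolated points of $Y$ form a dense set of size $\mu$, then $\pNt(X)=\aleph_1$.
\end{enumerate}
\end{theorem}

This settles the problem left open in \cite{Sp}.

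\begin{corollary}\label{D}
In ZFC,
\[
\pNt(\BB(2,\aleph_\omega))=
\begin{cases}
\Nt(\BB(2,\aleph_\omega))&\text{if }\cc<\aleph_\omega,\\
\aleph_1&\text{if }\cc>\aleph_\omega.
\end{cases}
\]
Under $\CC$, this cardinal is at least $\aleph_2$ if and only if $\cc<\aleph_\omega$. Under $\CC+\mathrm{CH}$,
\[
\pNt(\BB(Y,\aleph_\omega))=\Nt(\BB(Y,\aleph_\omega))=\aleph_2
\]
for every Tychonoff space $Y$ with at least two points and weight less than $\aleph_\omega$.
\end{corollary}

In particular, the statement $\pNt(\BB(2,\aleph_\omega))=\aleph_1$ is independent of ZFC+GCH, relative to large cardinals. A short appendix, independent of the rest, answers Spadaro's question on higher Suslin lines.

The difficulty with $\pi$-bases is compatibility. Chang's Conjecture produces uncountably many boxes whose supports lie in one countable set. For a base, these boxes can be chosen around a common point. For a $\pi$-base, nothing ensures that they meet. We therefore apply Chang's Conjecture to sequences of boxes of length $\cc^+$, chosen so that any two sequences have compatible $i$th terms for all large $i$. Then we evaluate the sequences at one large $i$. These sequences are provided by Lemma~\ref{blocks}.

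\section{Reduction to partial functions}

Until the appendix, $\lambda<\aleph_{\omega_1}$ is a singular cardinal, so $\cf\lambda=\omega$, and
\[
\theta=\cf([\lambda]^{\le\aleph_0},\subseteq).
\]
We use one result of pcf theory, due to Shelah: $\theta=\max\operatorname{pcf}(A)$, where $A$ is the countable set of uncountable regular cardinals below $\lambda$ (see \cite[Section 5]{AM}). We need only the consequence that \emph{$\theta$ is regular and $\theta>\lambda$}. Also $\lambda^{\aleph_0}=\theta\cdot\cc$.

For infinite $\kappa$ and $\mu\ge1$, let $\Psi(\kappa,\mu)$ be the following statement.

\begin{quote}
For every sequence $\langle p_\xi:\xi<\theta\rangle$ of countable partial functions from $\lambda$ to $\mu$, there is $I\in[\theta]^\kappa$ such that $\bigcup_{\xi\in I}p_\xi$ is a function with countable domain.
\end{quote}

\noindent Thus $\Psi(\kappa,1)$ says that in every $\theta$-sequence of countable subsets of a set of size at most $\lambda$, some $\kappa$ terms have countable union. There are at least $\theta$ distinct countable subsets of $\lambda$, and a countable set has at most $\cc$ subsets. Hence
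\begin{equation}\label{small}
\Psi(\kappa,1)\ \Longrightarrow\ \kappa\le\cc.
\end{equation}

We shall often use that $W\subseteq W'$ implies $\supp W'\subseteq\supp W$ for boxes $W,W'$.

\begin{lemma}\label{top}
Assume $\Psi(\kappa,\mu)$, and let $X$ be the countably supported box product of $Y_\alpha$, $\alpha<\lambda$. If every factor has $L(\kappa,\mu)$, then $\Nt(X)>\kappa$. If every factor has $G(\kappa,\mu)$, then $\pNt(X)>\kappa$.
\end{lemma}

\begin{proof}
In either case let $\mathcal T_{\alpha,j}$, $j<\mu$, be the $\kappa$-thick families given for $Y_\alpha$.

In the first case, let $y\in X$ have the witnessing points as its coordinates. Given a base of $X$, let $\mathcal B$ consist of its members containing $y$. For $B\in\mathcal B$ choose a box $W_B$ with $y\in W_B\subseteq B$. In the second case, let $\mathcal B$ be any $\pi$-base and choose any box $W_B\subseteq B$ for $B\in\mathcal B$.

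Every countable $A\subseteq\lambda$ is the support of a box, which in the first case can be taken to contain $y$. This box includes some $B\in\mathcal B$, and then $A\subseteq\supp W_B$. So the supports of the $W_B$ are cofinal, and $|\mathcal B|\ge\theta$.

Choose distinct $B_\xi\in\mathcal B$ for $\xi<\theta$, and put $W_\xi=W_{B_\xi}$. Choose $p_\xi:\supp W_\xi\to\mu$ with $W_\xi(\alpha)\in\mathcal T_{\alpha,p_\xi(\alpha)}$. Take $I\in[\theta]^\kappa$ such that $p=\bigcup_{\xi\in I}p_\xi$ is a countable function. For $\alpha\in\dom p$, the set
\[
V(\alpha)=\operatorname{int}\bigcap\{W_\xi(\alpha):\xi\in I,\ \alpha\in\supp W_\xi\}
\]
is nonempty, because $\mathcal T_{\alpha,p(\alpha)}$ is $\kappa$-thick. Put $V(\alpha)=Y_\alpha$ for the other $\alpha$. The box $V$ is contained in $B_\xi$ for every $\xi\in I$.
\end{proof}

The next lemma is essentially in \cite{KMS} and \cite{So}.

\begin{lemma}\label{basic}
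$\Psi(\kappa,1)$ holds if and only if $\kappa<\nn_\lambda$. Consequently $\aleph_1\le\nn_\lambda\le\cc^+$. Moreover, $\CC$ implies $\nn_{\aleph_\omega}\ge\aleph_2$.
\end{lemma}

\begin{proof}
The two-point discrete space has $L(\kappa,1)$, so $\Psi(\kappa,1)$ implies $\kappa<\nn_\lambda$ by Lemma~\ref{top}.

Suppose $\Psi(\kappa,1)$ fails. Then there are countable sets $A_\xi\subseteq\lambda$, $\xi<\theta$, such that every countable set includes $A_\xi$ for fewer than $\kappa$ indices $\xi$. Enlarging the $A_\xi$ preserves this property, so we may assume that they are cofinal in $[\lambda]^{\le\aleph_0}$. The sets $[s]=\{x:s\subseteq x\}$, for $s\in2^{A_\xi}$ and $\xi<\theta$, then form a base. For each $\xi$, a box $W$ lies in at most one of these sets, and in none unless $A_\xi\subseteq\supp W$. So $\nn_\lambda\le\kappa$.

The bounds follow from \eqref{small} and the trivial statement $\Psi(\aleph_0,1)$.

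Finally, assume $\CC$ and let $\lambda=\aleph_\omega$. Given countable sets $A_\xi\subseteq\lambda$ for $\xi<\theta$, choose $F_n:\lambda^+\to\lambda$ with $A_\xi\subseteq\{F_n(\xi):n<\omega\}$ for all $\xi<\lambda^+$. There is $I\subseteq\lambda^+$ of size $\aleph_1$, closed under all $F_n$, with $I\cap\lambda$ countable. Then $\bigcup_{\xi\in I}A_\xi$ is countable. This proves $\Psi(\aleph_1,1)$.
\end{proof}

By these two lemmas, Theorems~\ref{A} and \ref{B} follow from the next result.

\begin{theorem}[Amalgamation]\label{amalg}
If $\mu^{\aleph_0}<\lambda$, then $\Psi(\kappa,1)$ implies $\Psi(\kappa,\mu)$.
\end{theorem}

\section{Proof of the amalgamation theorem}

Put $\nu=\cc^+$, so that $\nu^{\aleph_0}=\nu$. Fix a sufficiently large regular cardinal $\chi$. We begin with a standard thinning device.

\begin{lemma}\label{thin}
Let $N\prec H(\chi)$ have size $\cc$ and be closed under countable sequences, with $\cc\cup\{\cc,\nu\}\subseteq N$. Let $\varepsilon=N\cap\nu$, which is an ordinal below $\nu$, and put
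\[
\mathcal U=\{A\in N:A\subseteq\nu,\ \varepsilon\in A\}.
\]
Then $\mathcal U$ is closed under countable intersections and its members are unbounded in $\nu$. If $A\in\mathcal U$ and $f\in N$ is an ordinal-valued function on $A$, then $f$ is constant or strictly increasing on some $B\in\mathcal U$ with $B\subseteq A$.
\end{lemma}

\begin{proof}
Closure under countable intersections follows from the closure of $N$. A bounded subset of $\nu$ that belongs to $N$ has a bound in $N\cap\nu$, so it does not contain $\varepsilon$.

If $f(\varepsilon)\in N$, take $B=f^{-1}\{f(\varepsilon)\}$. Otherwise let $\beta$ be the least ordinal in $N$ above $f(\varepsilon)$; it exists since $\sup\ran f\in N$. Put
\[
A'=\{i\in A:f(i)<\beta\},\qquad
B=\{i\in A':f(j)<f(i)\text{ for all }j\in A'\cap i\}.
\]
Then $B\in N$ and $f$ is strictly increasing on $B$. For $j\in A'\cap\varepsilon$ we have $f(j)\in N\cap\beta$, so $f(j)<f(\varepsilon)$. Hence $\varepsilon\in B$.
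\end{proof}

Call two injections $a,b:\omega\to\lambda$ \emph{aligned} if $a(n)=b(m)$ implies $n=m$.

\begin{lemma}\label{blocks}
Assume $2^\nu<\lambda$, and let $\vec a=\langle a_\xi:\xi<\theta\rangle$ be a sequence of injections from $\omega$ to $\lambda$. There are a set $T$ of size $\theta$ and functions $z_t:\nu\to\theta$, $t\in T$, such that:
\begin{enumerate}
\item The set of all functions $i\mapsto a_{z_t(i)}(n)$, for $t\in T$ and $n<\omega$, has size at most $\lambda$.
\item If $s,t\in T$ are distinct, then for all sufficiently large $i<\nu$ we have $z_s(i)\ne z_t(i)$, and $a_{z_s(i)}$ and $a_{z_t(i)}$ are aligned.
\end{enumerate}
\end{lemma}

The proof builds on a familiar idea from Shelah's pcf theory: the ordinals of a suitable elementary submodel can be recovered from its suprema by descending through bijections $\beta\to|\beta|$ (see \cite[Section 5]{AM}).

\begin{proof}
Fix a sequence $\vec e$ of bijections $e_\beta:\beta\to|\beta|$, $\beta<\lambda$. Let
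\[
\Gamma=\{\gamma:\nu<\gamma<\lambda,\ \cf\gamma=\nu\}.
\]
Every infinite cardinal below $\lambda$ is regular or has countable cofinality. Therefore
\begin{equation}\label{drop}
\nu\le|\gamma|<\gamma\qquad(\gamma\in\Gamma).
\end{equation}
For $\gamma\in\Gamma$ fix a strictly increasing, continuous, cofinal map $c_\gamma:\nu\to\gamma$. Let $\operatorname{pr}$ be G\"odel's pairing function. It is injective and maps $\rho\times\rho$ into $\rho$ for every infinite cardinal $\rho$. For $\gamma\in\Gamma$ and unbounded $E\subseteq\nu$, define $h_{\gamma,E}:\gamma\to|\gamma|$ by
\[
h_{\gamma,E}(\alpha)=\operatorname{pr}\bigl(j,e_{c_\gamma(j)}(\alpha)\bigr),
\quad\text{where }j=\min\{j'\in E:\alpha<c_\gamma(j')\}.
\]
This map is injective.

\medskip
\noindent\emph{Step 1: suitable models.}
Call $M\prec H(\chi)$ \emph{suitable} if it is the union of a continuous increasing chain $\langle M_i:i<\nu\rangle$ of elementary submodels of $H(\chi)$ of size $\nu$, with $M_i\in M_{i+1}$ and
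\[
\nu\cup\{\nu,\lambda,\theta,\vec a,\vec e\,\}\subseteq M_0.
\]
For every $F:H(\chi)\to H(\chi)$ there is a suitable model closed under $F$: choose each $M_i$ closed under $F$.

A suitable $M$ is closed under countable sequences. Indeed, an $\omega$-sequence from $M$ lies in ${}^\omega M_i$ for some $i$. This set belongs to $M$ and has size $\nu$, so it is a subset of $M$.

The ordinals $\sup(M_i\cap\theta)$, $i<\nu$, form a strictly increasing cofinal sequence in $M\cap\theta$. Put $\delta_M=\sup(M\cap\theta)<\theta$.

Let $\Gamma_M$ be the set of $\gamma\in\Gamma$ such that $M\cap\gamma$ is cofinal in $\gamma$. For $\gamma\in\Gamma_M$ put
\[
\beta_M(\gamma)=\min(M\cap[\gamma,\lambda]),\qquad
E_M(\gamma)=\{j<\nu:c_\gamma(j)\in M\}.
\]
Then
\begin{equation}\label{recover}
\gamma=\sup(M\cap\beta_M(\gamma)).
\end{equation}

We claim that $E_M(\gamma)$ is unbounded in $\nu$. It suffices to find a club of $\gamma$ contained in $M$. If $\gamma\in M$, take the range of a continuous increasing cofinal map $\nu\to\gamma$ that belongs to $M$. If $\gamma\notin M$, consider the ordinals $\sup(M_i\cap\beta_M(\gamma))$, $i<\nu$. They belong to $M$ and are at most $\gamma$, hence less than $\gamma$. They form a continuous nondecreasing sequence cofinal in $\gamma$, whose range is the required club.

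We may thus define $h^M_\gamma=h_{\gamma,E_M(\gamma)}$ for $\gamma\in\Gamma_M$. Since $\nu\subseteq M$, $\vec e\in M$, and $c_\gamma(j)\in M$ for $j\in E_M(\gamma)$, we have
\begin{equation}\label{stay}
h^M_\gamma[M\cap\gamma]\subseteq M\cap|\gamma|.
\end{equation}

\medskip
\noindent\emph{Step 2: a sequence for each model.}
Fix a suitable $M$. Let $A\subseteq\nu$ be unbounded. The supremum of a strictly increasing function $A\to M\cap\lambda$ has cofinality $\nu$, so it is not $\lambda$. It therefore equals $\nu$ or belongs to $\Gamma_M$.

Call $f:A\to M\cap\lambda$ \emph{$M$-reducible} if there are $k<\omega$ and strictly increasing functions $f_0,\dots,f_k:A\to M\cap\lambda$, with suprema $\gamma_0>\dots>\gamma_k=\nu$, such that
\[
f_0=f,\qquad f_{l+1}=h^M_{\gamma_l}\circ f_l\quad(l<k).
\]
This property is preserved by restricting to an unbounded subset of $A$, and by composing with the increasing enumeration of $A$.

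We claim that there is a strictly increasing cofinal map $z_M:\nu\to M\cap\theta$ such that each of the functions
\[
f^M_n(i)=a_{z_M(i)}(n)\qquad(n<\omega)
\]
is constant or $M$-reducible.

Start with any strictly increasing cofinal $z:\nu\to M\cap\theta$. Take $N$ and $\mathcal U$ as in Lemma~\ref{thin}, with $z$, $\vec a$ and $\langle h^M_\gamma:\gamma\in\Gamma_M\rangle$ in $N$. Fix $n$. The function $f_0(i)=a_{z(i)}(n)$ belongs to $N$ and has values in $M\cap\lambda$. Restrict it to a set in $\mathcal U$ on which it is constant or strictly increasing.

In the increasing case, continue as follows. Suppose $f_l\in N$ is strictly increasing on a set in $\mathcal U$, with values in $M\cap\lambda$ and supremum $\gamma_l$. If $\gamma_l=\nu$, stop. Otherwise put $f_{l+1}=h^M_{\gamma_l}\circ f_l$. This function belongs to $N$, is injective, and has values in $M\cap|\gamma_l|$ by \eqref{stay}. By Lemma~\ref{thin} we can shrink the domain within $\mathcal U$ to make it strictly increasing. This does not change the earlier suprema. By \eqref{drop}, the new supremum satisfies $\gamma_{l+1}\le|\gamma_l|<\gamma_l$. So the process stops after finitely many steps.

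For each $n$ we have obtained $A_n\in\mathcal U$ on which $i\mapsto a_{z(i)}(n)$ is constant or $M$-reducible. The set $\bigcap_nA_n$ is unbounded. Composing $z$ with its increasing enumeration gives $z_M$ and proves the claim.

\medskip
\noindent\emph{Step 3: making the data uniform.}
Choose such a $z_M$ for every suitable $M$. When $f^M_n$ is not constant, write $k^M_n$, $f^M_{n,l}$ and $\gamma^M_{n,l}$ for the length, the functions and the suprema in its reduction.

Let $d(M)$ be the $\omega$-sequence whose $n$th term records whether $f^M_n$ is constant, together with its value if it is, and the finite sequence
\[
\langle\beta_M(\gamma^M_{n,l}):l<k^M_n\rangle
\]
if it is not. Every term belongs to $M$, so $d(M)\in M$.

There is $d$ such that $\{\delta_M:d(M)=d\}$ is unbounded in $\theta$. Otherwise choose $F:H(\chi)\to\theta$ with $F(d)>\delta_M$ whenever $d(M)=d$. A suitable $M$ closed under $F$ would satisfy both $F(d(M))\in M\cap\theta$ and $F(d(M))>\delta_M$, which is impossible.

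So we can choose a set $T$ of $\theta$ suitable models with the same $d(M)$ and pairwise distinct $\delta_M$. Whether $f^M_n$ is constant, and if so its value, does not depend on $M\in T$. For the other $n$, neither do
\[
k_n=k^M_n\qquad\text{and}\qquad\beta_{n,l}=\beta_M(\gamma^M_{n,l})\quad(l<k_n).
\]
In particular, every $\beta_{n,l}$ belongs to every $M\in T$.

There are only $2^\nu<\theta$ countable sequences of subsets of $\nu$ and functions $\nu\to\nu$. After shrinking $T$ to a subset of size $\theta$, we may therefore also assume that
\[
g_n=f^M_{n,k_n}\qquad\text{and}\qquad E_{n,l}=E_M(\gamma^M_{n,l})\quad(l<k_n)
\]
do not depend on $M\in T$. The ordinals $\gamma^M_{n,l}$ may still depend on $M$.

\medskip
\noindent\emph{Step 4: verification.}
If $M\in T$ and $f^M_n$ is not constant, then
\begin{equation}\label{decode}
g_n=h_{\gamma^M_{n,k_n-1},E_{n,k_n-1}}\circ\dots\circ h_{\gamma^M_{n,0},E_{n,0}}\circ f^M_n,
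\end{equation}
which for $k_n=0$ means $g_n=f^M_n$. The maps $h_{\gamma,E}$ are injective. So $f^M_n$ is determined by $n$ and a finite sequence of ordinals below $\lambda$. This proves (1).

Let $M,M'\in T$ be distinct. Since $\delta_M\ne\delta_{M'}$, we have $z_M(i)\ne z_{M'}(i)$ for all large $i$. As $\nu$ is regular and uncountable, (2) follows once we prove:
\begin{equation}\label{claim}
\text{if }J=\{i<\nu:f^M_n(i)=f^{M'}_m(i)\}\text{ is unbounded, then }n=m.
\end{equation}
Since each $a_\xi$ is injective, it is enough to find one $i$ with $f^M_n(i)=f^M_m(i)$.

If one of $f^M_n$, $f^{M'}_m$ is constant, then so is the other, with the same value. In that case $f^M_m=f^{M'}_m=f^M_n$, as required.

Suppose that neither is constant. We compare their reductions step by step. Assume that $l\le\min(k_n,k_m)$ and that $f^M_{n,l}$ and $f^{M'}_{m,l}$ agree on $J$; this holds for $l=0$. Taking suprema gives
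\[
\gamma^M_{n,l}=\gamma^{M'}_{m,l}=:\gamma.
\]
If $\gamma=\nu$, then $l=k_n=k_m$ and we stop. Otherwise $l<k_n$ and $l<k_m$, and
\[
\beta_{n,l}=\min(M\cap[\gamma,\lambda]),\qquad
\beta_{m,l}=\min(M'\cap[\gamma,\lambda]).
\]
Both ordinals belong to both models, so $\beta_{n,l}=\beta_{m,l}$. Applying \eqref{recover} in $M$ gives
\[
\gamma^M_{m,l}=\sup(M\cap\beta_{m,l})=\sup(M\cap\beta_{n,l})=\gamma^M_{n,l}=\gamma.
\]
Hence $E_{n,l}=E_M(\gamma)=E_{m,l}=E_{M'}(\gamma)$, and so $h^M_\gamma=h^{M'}_\gamma$. Therefore $f^M_{n,l+1}$ and $f^{M'}_{m,l+1}$ agree on $J$, and the comparison continues.

When it stops, we have shown that $k_n=k_m$, that $g_n$ and $g_m$ agree on $J$, and that
\[
\gamma^M_{n,l}=\gamma^M_{m,l}\quad\text{and}\quad E_{n,l}=E_{m,l}\qquad(l<k_n).
\]
Thus, for the single model $M$, equation \eqref{decode} for $n$ and for $m$ involves the same injections. It follows that $f^M_n(i)=f^M_m(i)$ for $i\in J$. This proves \eqref{claim} and the lemma.
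\end{proof}

\begin{proof}[Proof of Theorem~\ref{amalg}]
We may assume $\mu\ge2$. Then $\cc<\lambda$, so $\nu<\lambda$. By \eqref{small}, $\kappa<\nu$.

Let $p_\xi$, $\xi<\theta$, be countable partial functions from $\lambda$ to $\mu$. By extending them, we may assume that their domains are infinite. Choose bijections $a_\xi:\omega\to\dom p_\xi$. Since $\mu^{\aleph_0}<\theta$ and $\theta$ is regular, we may pass to a subsequence of length $\theta$ on which $p_\xi\circ a_\xi$ does not depend on $\xi$. Now $p_\xi$ and $p_\eta$ are compatible whenever $a_\xi$ and $a_\eta$ are aligned. So it suffices to find $I\in[\theta]^\kappa$ such that the $a_\xi$, $\xi\in I$, are pairwise aligned and $\bigcup_{\xi\in I}\ran a_\xi$ is countable.

\emph{Case 1: $2^\nu\ge\lambda$.}
We use the argument of Engelking and Kar\l owicz \cite{EK}. Fix distinct sets $x_\alpha\subseteq\nu$ for $\alpha<\lambda$. For each $\xi$ choose a countable $u_\xi\subseteq\nu$ such that the sets $x_{a_\xi(n)}\cap u_\xi$, $n<\omega$, are distinct. The pair
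\[
\bigl(u_\xi,\langle x_{a_\xi(n)}\cap u_\xi:n<\omega\rangle\bigr)
\]
takes at most $\nu^{\aleph_0}=\nu$ values, so it is constant on some $S\in[\theta]^\theta$. The $a_\xi$, $\xi\in S$, are pairwise aligned. Apply $\Psi(\kappa,1)$ to their ranges.

\emph{Case 2: $2^\nu<\lambda$.}
Take $T$ and the $z_t$ from Lemma~\ref{blocks}, and put $f^t_n(i)=a_{z_t(i)}(n)$. By (1), the sets $\{f^t_n:n<\omega\}$, $t\in T$, are countable subsets of one set of size at most $\lambda$. By $\Psi(\kappa,1)$, there is $T'\in[T]^\kappa$ such that
\[
\mathcal F=\{f^t_n:t\in T',\ n<\omega\}
\]
is countable. Since $\kappa<\nu$ and $\nu$ is regular, one $i<\nu$ satisfies (2) for all distinct $s,t\in T'$. Put $I=\{z_t(i):t\in T'\}$. Then $|I|=\kappa$, and the $a_\xi$, $\xi\in I$, are pairwise aligned. Their ranges lie in the countable set $\{f(i):f\in\mathcal F\}$.
\end{proof}

This completes the proofs of Theorems~\ref{A} and \ref{B}.

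\section{Exact values and sharpness}

The following observation is in the spirit of Malykhin's theorem on the Noetherian type of large products (see \cite[Section 1]{KMS}).

\begin{lemma}\label{part}
Suppose that $X$ has a base of size at most $\rho$, and that $\mathcal K_\xi$, $\xi<\rho$, are partitions of $X$ into open sets. Let $\kappa$ be infinite. If every nonempty open set lies in a member of $\mathcal K_\xi$ for fewer than $\kappa$ indices $\xi$, then $\Nt(X)\le\kappa$.
\end{lemma}

\begin{proof}
List a base as $\{B_\xi:\xi<\rho\}$. The nonempty sets $B_\xi\cap K$, for $\xi<\rho$ and $K\in\mathcal K_\xi$, form a base. A nonempty open set lies in at most one of them for each $\xi$, and does so for fewer than $\kappa$ indices $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In (i) and (ii), $Y$ has $G(\kappa,\mu)$ for every $\kappa$. Theorem~\ref{B} therefore gives $\Nt(X)\ge\pNt(X)\ge\nn_\lambda$. In these two cases $\cc<\lambda$, so $\lambda^{\aleph_0}=\theta$. By Lemma~\ref{basic}, fix countable sets $A_\xi\subseteq\lambda$, $\xi<\theta$, such that every countable set includes $A_\xi$ for fewer than $\nn_\lambda$ indices $\xi$. We may take them nonempty.

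(i) The space $X$ has a $\pi$-base of at most $(\lambda\cdot\mu)^{\aleph_0}=\theta$ boxes. List it as $\{W_\xi:\xi<\theta\}$. Since $Y$ is not indiscrete, we can shrink $W_\xi$ to a box $W'_\xi$ whose support includes $A_\xi$. The $W'_\xi$ form a $\pi$-base. If a box $W$ lies in $W'_\xi$, then $A_\xi\subseteq\supp W$. Hence $\pNt(X)\le\nn_\lambda$.

(ii) The space $X$ has a base of size at most $\theta$. We use the classical open partitions of a box product of real lines. Fix a continuous $u:Y\to[0,1]$ taking both values $0$ and $1$. Partition $\lambda$ into countably infinite sets $L_\zeta$, $\zeta<\lambda$, and put $A^*_\xi=\bigcup_{\zeta\in A_\xi}L_\zeta$. Define $x\sim_\xi x'$ if for every real $r>0$ the set
\[
\{\alpha\in A^*_\xi:|u(x_\alpha)-u(x'_\alpha)|\ge r\}
\]
is finite. This is an equivalence relation. Its classes are open: if $\langle\alpha_n:n<\omega\rangle$ enumerates $A^*_\xi$ injectively, the conditions $|u(x_{\alpha_n})-u(x'_{\alpha_n})|<2^{-n}$ define a box around $x$ inside its class.

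Suppose a box $W$ lies in one $\sim_\xi$-class. Then $A^*_\xi\setminus\supp W$ is finite, because two points of $W$ can have $u$-values $0$ and $1$, respectively, throughout that set. Hence $A_\xi$ is contained in the countable set $\{\zeta:L_\zeta\cap\supp W\ne\emptyset\}$. This happens for fewer than $\nn_\lambda$ indices $\xi$. Lemma~\ref{part} gives $\Nt(X)\le\nn_\lambda$.

(iii) Let $D$ be the set of isolated points of $Y$, and put $\rho=\mu^{\aleph_0}>\lambda$. The boxes $[p]=\{x:p\subseteq x\}$, where $p$ is a countable partial function from $\lambda$ to $D$, form a $\pi$-base. There are $\rho$ such functions; list them as $p_\xi$, $\xi<\rho$.

Fix disjoint countably infinite sets $S_\eta\subseteq\lambda$, $\eta<\omega_1$. List $D^{S_\eta}$ without repetition as $\{s_{\eta,\xi}:\xi<\rho\}$. For each $\xi$ choose $\eta(\xi)$ with $S_{\eta(\xi)}\cap\dom p_\xi=\emptyset$. The boxes $V_\xi=[p_\xi\cup s_{\eta(\xi),\xi}]$ form a $\pi$-base. If a box $W$ lies in $V_\xi$, then $S_{\eta(\xi)}\subseteq\supp W$, which leaves countably many possible values of $\eta(\xi)$. The $V_\xi$ with a given value of $\eta(\xi)$ are pairwise disjoint. So $W$ lies in only countably many $V_\xi$, and $\pNt(X)\le\aleph_1$.

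Conversely, given any $\pi$-base, recursively choose members $B_n$ and countable partial functions $q_n$ into $D$ with $B_n\supseteq[q_n]\supsetneq B_{n+1}$. The box $[\bigcup_nq_n]$ lies in all the distinct sets $B_n$. So $\pNt(X)\ge\aleph_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
The first formula follows from Theorem~\ref{C}(i) and (iii), with $Y=2$ and $\mu=2$. Under $\CC$, Lemma~\ref{basic} gives $\aleph_2\le\nn_{\aleph_\omega}\le\cc^+$, which yields the equivalence. If CH also holds, then $\nn_{\aleph_\omega}=\aleph_2$ and $\mu^{\aleph_0}<\aleph_\omega$ for all $\mu<\aleph_\omega$. Now apply Theorem~\ref{C}(ii).
\end{proof}

Corollary~\ref{D} shows that the arithmetic hypothesis is necessary in Theorem~\ref{A}(b), already for $\mu=2$. It cannot be dropped from part (a) either, even for $\mu=\aleph_0$.

\begin{proposition}\label{sharp}
Let $C$ be the Cantor set. After adding $\aleph_{\omega+1}$ Cohen reals to a model of $\mathrm{GCH}+\CC$, the statement $\CC$ holds and $\Nt(\BB(C,\aleph_\omega))\le\aleph_1$.
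\end{proposition}

\begin{proof}
The preservation of $\CC$ is the result from \cite{KMS} quoted in the introduction. In the extension $\cc=\aleph_{\omega+1}$, so $X=\BB(C,\aleph_\omega)$ has a base of size at most $\cc$.

Let $r_\xi\in\omega^\omega$, $\xi<\cc$, be the Cohen reals. Each $g\in\omega^\omega$ belongs to the extension by countably many of them, and the others are Cohen over that extension. Hence $r_\xi\le g$ pointwise for only countably many $\xi$.

Identify $C$ with $2^\omega$. Let $\mathcal K_\xi$ be the partition of $X$ according to the value of $\langle x_n{\restriction}r_\xi(n):n<\omega\rangle$. Its members are open. Every nonempty open set contains a box whose $n$th factor, for each $n<\omega$, is a cylinder given by a binary string of some length $g(n)$. If this box lies in a member of $\mathcal K_\xi$, then $r_\xi\le g$. Apply Lemma~\ref{part}.
\end{proof}

\appendix
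\section{Higher Suslin lines}

Let $\kappa$ be infinite. A \emph{$\kappa$-Suslin line} is a complete dense linear order with cellularity at most $\kappa$ and density greater than $\kappa$. Spadaro proved that every such line $L$ has $\pNt(L)\le\kappa^+$ \cite[Theorem 2.3]{Sp}, with equality when $\kappa<\aleph_\omega$. He asked whether equality always holds \cite[Question 2.7]{Sp}. It does, by a transfinite version of Milovich's argument for $\kappa=\aleph_0$ \cite[Theorem 2.26]{Mi}.

\begin{proposition}
Every $\kappa$-Suslin line $L$ has $\pNt(L)=\kappa^+$.
\end{proposition}

\begin{proof}
Only the lower bound is needed. Let $\mathcal P$ be a $\pi$-base. We build increasing sets $D_i\subseteq L$, $i<\kappa$, of size at most $\kappa$, starting with $D_0=\emptyset$ and taking unions at limits.

Given $D_i$, consider the nonempty open intervals that lie in some member of $\mathcal P$ disjoint from $D_i$. Let $\mathcal A_i$ be a maximal disjoint family of such intervals; then $|\mathcal A_i|\le\kappa$. Obtain $D_{i+1}$ from $D_i$ by adding the endpoints and one point of each member of $\mathcal A_i$.

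The set $\bigcup_{i<\kappa}D_i$ is not dense, so it misses some nonempty open interval $U$. Fix $i<\kappa$. Since $U$ contains a member of $\mathcal P$ and misses $D_i$, maximality implies that $U$ meets some $J\in\mathcal A_i$. As $U$ is convex and contains no endpoint of $J$, we have $U\subseteq J$. Choose $P_i\in\mathcal P$ with $J\subseteq P_i$ and $P_i\cap D_i=\emptyset$.

Each $P_i$ meets $D_{i+1}$, so the $P_i$, $i<\kappa$, are distinct. They all contain $U$. Hence $\pNt(L)>\kappa$.
\end{proof}

\end{document}
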